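# A monotonicity formula for the focusing NLS on the line, and a short proof of the Ikeda–Inui dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ikeda and Inui proved that, below the ground state, solutions of the focusing mass-supercritical NLS on the line with a repulsive delta potential either scatter or are unbounded in $H^1$. For even solutions the threshold is higher. We give a short proof of both results. One interaction Morawetz functional turns out to be monotone all the way up to the threshold, and it gives an explicit global $L^8_tL^\infty_x$ bound. We use no concentration compactness, no stability theory, and no scattering theorem for the equation without potential.

## 1. Introduction

Fix $p>5$, $\gamma\le0$ and $\omega>0$, and put $g=-\gamma$ and $c=\frac{p-1}{p+1}$. We study
$$
i u_t+\tfrac12u_{xx}+\gamma\delta_0u+|u|^{p-1}u=0,\qquad u(0)=u_0\in H^1(\mathbb R).\tag{1}
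$$
This means $iu_t=H_\gamma u-|u|^{p-1}u$, where $H_\gamma\ge0$ is the self-adjoint operator with quadratic form $\frac12\|f'\|_2^2+g|f(0)|^2$ on $H^1$. Its domain consists of the $f\in H^1(\mathbb R)\cap H^2(\mathbb R\setminus\{0\})$ with $f'(0+)-f'(0-)=2gf(0)$.

The mass, energy, action and virial functional are
$$
\begin{aligned}
M(f)&=\tfrac12\|f\|_2^2, & E(f)&=\tfrac14\|f'\|_2^2+\tfrac g2|f(0)|^2-\tfrac1{p+1}\|f\|_{p+1}^{p+1},\\
S&=E+\omega M, & P(f)&=\tfrac12\big(\|f'\|_2^2+g|f(0)|^2-c\|f\|_{p+1}^{p+1}\big).
\end{aligned}
$$
Let $\mathcal H$ be either $H^1(\mathbb R)$ or its subspace of even functions, and set
$$
\mu=\inf\{S(f):f\in\mathcal H\setminus\{0\},\ P(f)=0\}.
$$
In the notation of [II], $\mu=n_\omega$ in the first case and $\mu=r_\omega$ in the second.

**Theorem 1** (Ikeda–Inui). *Let $u_0\in\mathcal H$ satisfy $S(u_0)<\mu$, and let $u$ be the maximal solution of (1), defined on $(-T_-,T_+)$.*

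*(i) If $P(u_0)\ge0$, then $T_\pm=\infty$, and there are $u_\pm\in H^1$ such that $\|u(t)-e^{-itH_\gamma}u_\pm\|_{H^1}\to0$ as $t\to\pm\infty$.*

*(ii) If $P(u_0)<0$, then for each choice of sign, either $T_\pm<\infty$ or $\limsup_{t\to\pm\infty}\|u_x(t)\|_2=\infty$.*

This comprises both main theorems of [II] (Theorems 1.3 and 1.5 of the arXiv version). The four cases listed there are the combinations of the alternatives in (ii).

### Previous work

For $\gamma=0$, part (i) is due to Fang–Xie–Cazenave [FXC] and Akahori–Nawa [AN], who used the concentration-compactness method of Kenig–Merle [KM]. The proof in [II] takes that theorem as an input. It then runs a second concentration-compactness argument, modelled on Banica–Visciglia [BV], with a separate profile decomposition for even data. Part (ii) is proved there by the method of Du–Wu–Zhang [DWZ]. Later work treats the threshold itself [AI, GI] and star graphs [HIIS].

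For the equation without potential, proofs that avoid concentration compactness were found by Dodson–Murphy [DM] in dimensions $d\ge3$, and by Arora–Dodson–Murphy [ADM] for radial data in dimension two. Their Morawetz estimates contain errors that grow with the length of the time interval, so they are combined with a scattering criterion based on dispersive decay. Finding a simplified argument in dimension one is posed as a problem in [ADM]. I know of no earlier proof of (i) without concentration compactness, even for $\gamma=0$.

### What is new

We deduce (i) from the following a priori estimate.

**Theorem 2.** *Assume the hypotheses of Theorem 1(i), and define*
$$
w(t,x)=\frac1{4R}\int\big(e^{-|x-y|/R}+e^{-|x+y|/R}\big)|u(t,y)|^2dy,\qquad
\mathcal M(t)=\int\Big(\int_0^xw(t,z)\,dz\Big)\operatorname{Im}(\bar uu_x)\,dx .
$$
*For a suitable fixed $R$, the function $\mathcal M$ is bounded and nondecreasing on $\mathbb R$. Moreover,*
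$$
\int_{\mathbb R}\|u(t)\|_\infty^8\,dt\le C(p,\omega,\gamma)\,\big(\mu-S(u_0)\big)^{-1-5\max\{1,\,1/(p-5)\}}.\tag{2}
$$

Three observations remove all the error terms.

1. The weight $w$ is even, whether or not $u$ is. The multiplier therefore vanishes at the origin, and the potential contributes a term of good sign.
2. For the exponential kernel, the term containing derivatives of $w$ is a sum of squares. This yields a weighted Gagliardo–Nirenberg inequality that is uniform in $R$.
3. The sharp variational inequality can be localized by cutting in amplitude instead of in space, which costs no derivative of a cutoff.

General data, even data and the case $\gamma=0$ are all covered by the same argument.

Interaction Morawetz functionals originate in [CKSTT]; see [PV1] for dimension one. Their use for focusing equations, with slowly varying weights, goes back to Dodson [D] and to [DM]. Adding a reflected weight to cancel boundary terms is an idea of Planchon–Vega [PV2]. Section 2 is a form of the usual potential-well argument (compare [IMN]). Section 6 shortens the argument of [DWZ] by letting the truncated variance control the exterior mass, as in Ogawa–Tsutsumi [OT].

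### Quoted results

We use two standard facts.

**(A) Local theory** ([FOO]; [C, Theorem 3.7.1]). Equation (1) has a unique maximal solution $u\in C_tH^1\cap C^1_tH^{-1}$. It conserves $M$ and $E$. If $T_\pm<\infty$, then $\|u_x(t)\|_2\to\infty$ as $t\to\pm T_\pm$.

**(B) A linear Strichartz estimate** ([HMZ, §2]). For $\gamma\le0$,
$$\|e^{-itH_\gamma}f\|_{L^4_t(\mathbb R;L^\infty_x)}\le C_0\|f\|_2 .$$

By uniqueness, $u(t)$ stays in $\mathcal H$. Since $\bar u(-t)$ is also a solution, it suffices to prove Theorem 1 forward in time. The form norm of $H_\gamma$ is equivalent to the $H^1$ norm. Hence $e^{-itH_\gamma}$ is uniformly bounded on $H^1$, and $(1+\nu H_\gamma)^{-1}\to1$ strongly on $H^1$ as $\nu\downarrow0$.

Throughout, we write
$$
\rho=|u|^2,\qquad j=\operatorname{Im}(\bar uu_x),\qquad m=\|u_0\|_2^2,\qquad \Delta=\mu-S(u_0)>0 .
$$

## 2. The potential well

**Lemma 3.** *(a) If $P(u_0)<0$, then $P(u(t))\le-2\Delta$ for all $t$.*

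*(b) If $P(u_0)\ge0$, then $u$ is global and $\|u(t)\|_{H^1}\le B$, where $B=B(p,\omega,\gamma)$. Moreover, with $\theta=(1+\Delta/\mu)^{-c}<1$,*
$$
c\|v\|_{p+1}^{p+1}\le\theta\big(\|v'\|_2^2+g|v(0)|^2\big)\tag{3}
$$
*for every $t$ and every $v\in\mathcal H$ such that $|v|\le|u(t)|$ pointwise.*

*Proof.* The functional
$$
J(f)=S(f)-\tfrac12P(f)=\tfrac\omega2\|f\|_2^2+\tfrac g4|f(0)|^2+\tfrac{p-5}{4(p+1)}\|f\|_{p+1}^{p+1}
$$
contains no derivative and is monotone in $|f|$. If $f\in\mathcal H$ and $P(f)<0$, then $P(sf)=0$ for some $s\in(0,1)$, so $J(f)\ge J(sf)=S(sf)\ge\mu$. Thus, on $\mathcal H$,
$$
P(f)<0\ \Longrightarrow\ J(f)\ge\mu.\tag{4}
$$
Now $P(u(t))=2\big(S(u_0)-J(u(t))\big)$ is continuous in $t$, and by (4) it omits the interval $(-2\Delta,0)$. This proves (a).

In case (b) the same observation gives $P(u(t))\ge0$, so $0\le J(u(t))\le S(u_0)<\mu$. This bounds $\|u\|_2$ and $\|u\|_{p+1}$. Conservation of $S$ then bounds $\|u_x\|_2$, and $u$ is global by (A).

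Finally, let $\lambda^{p+1}=1+\Delta/\mu$. If $v\in\mathcal H$ and $|v|\le|u(t)|$, then
$$J(\lambda v)\le\lambda^{p+1}J(u(t))\le(1+\Delta/\mu)(\mu-\Delta)<\mu .$$
By (4), $P(\lambda v)\ge0$, which is (3). ∎

## 3. The virial identity

Pairing (1) with $\phi u$, for real $\phi\in W^{1,\infty}$, gives
$$
\frac d{dt}\int\phi\rho=\int\phi'j.\tag{5}
$$
The next identity is also standard, but we verify it at the $H^1$ level.

**Lemma 4.** *Let $X\in C_tW^{2,\infty}\cap C^1_tL^\infty$ be real, with $X(t,0)=0$. Then*
$$
\frac d{dt}\int Xj=\int X_tj+\int X_x\big(|u_x|^2-c|u|^{p+1}\big)+\frac14\int X_{xx}\rho_x+gX_x(t,0)\rho(t,0).\tag{6}
$$

*Proof.* Let $F=|u|^{p-1}u\in C_tH^1$. Put $f=(1+\nu H_\gamma)^{-1}u$ and $F_\nu=(1+\nu H_\gamma)^{-1}F$. Then $f\in C^1_tH^1\cap C_tD(H_\gamma)$ and $if_t=H_\gamma f-F_\nu$. With $\zeta=2Xf_x+X_xf$, one integration by parts gives
$$
\frac d{dt}\operatorname{Im}\int X\bar ff_x-\operatorname{Im}\int X_t\bar ff_x=\operatorname{Im}\int\bar f_t\,\zeta=\operatorname{Re}\int\overline{(H_\gamma f-F_\nu)}\,\zeta .
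$$
Because $X(t,0)=0$, we have $\zeta\in H^1(\mathbb R)$ and $\zeta(0)=X_x(0)f(0)$. Use the quadratic form of $H_\gamma$, and integrate the term $X(|f_x|^2)_x$ by parts on each half-line. This gives
$$
\begin{aligned}
\operatorname{Re}\int\overline{H_\gamma f}\,\zeta&=\frac12\operatorname{Re}\int\bar f_x\big(2Xf_{xx}+3X_xf_x+X_{xx}f\big)+gX_x(0)|f(0)|^2\\
&=\int X_x|f_x|^2+\frac14\int X_{xx}(|f|^2)_x+gX_x(0)|f(0)|^2 .
\end{aligned}
$$
Integrate in time and let $\nu\downarrow0$. Every term converges, since $f\to u$ and $F_\nu\to F$ in $H^1$, locally uniformly in $t$. It remains to note that
$$\operatorname{Re}\int\bar F(2Xu_x+X_xu)=\Big(1-\frac2{p+1}\Big)\int X_x|u|^{p+1}=c\int X_x|u|^{p+1}.\qquad ∎$$

## 4. The monotonicity formula: proof of Theorem 2

We may assume $u_0\ne0$. Let $\varepsilon\in(0,\frac12)$ be a small number, to be fixed in Step 3, and put $R=\varepsilon^{-5}$. Write $A=|u|$, and let primes denote $x$-derivatives.

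Let $k(x)=\frac1{2R}e^{-|x|/R}$, and let $\rho_e$ be the even part of $\rho$. Then $w=k*\rho_e$. Thus $w\in H^2$ is positive and even, and
$$
\int w=m,\qquad |w'|\le w/R,\qquad w-R^2w''=\rho_e.\tag{7}
$$
Since $w''$ is even, $\int w'\rho'=-\int w''\rho_e=\int(w'^2+R^2w''^2)$. Define
$$
D(t)=\int wA'^2+g\,w(0)A(0)^2+\frac14\int\big(w'^2+R^2w''^2\big).
$$

**Step 1: the derivative of $\mathcal M$.** The multiplier is
$$X(t,x)=\int_0^xw=\frac12\int\Big(\int_{y-x}^{y+x}k\Big)\rho(t,y)\,dy .$$
By (5),
$$X_t(t,x)=\frac12\int\big(k(x+y)-k(x-y)\big)j(t,y)\,dy .$$
Since $\rho,j\in C_tL^1$, Lemma 4 applies to $X$. Also $|X|\le m/2$, so $|\mathcal M|\le mB^2/2$.

Write $j=Aq$, with $q=0$ where $A=0$. Then $|u_x|^2=A'^2+q^2$ almost everywhere, and
$$2|j(x)j(y)|\le\rho(y)q(x)^2+\rho(x)q(y)^2 .$$
By symmetry in $x$ and $y$,
$$
\Big|\int X_tj\Big|\le\iint\frac{k(x-y)+k(x+y)}2\,\rho(y)q(x)^2\,dy\,dx=\int wq^2 .
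$$
Inserting this in (6) gives
$$
\frac{d\mathcal M}{dt}\ge D-c\int wA^{p+1}.\tag{8}
$$

**Step 2: a weighted Gagliardo–Nirenberg inequality.** The function $|w'|/\sqrt w$ is even, so (7) gives
$$
\int\frac{|w'|}{\sqrt w}\,\rho=\int\frac{|w'|}{\sqrt w}\,(w-R^2w'')\le\int\sqrt w\,\big(|w'|+R|w''|\big).
$$
The function $\sqrt w\,\rho$ vanishes at $\pm\infty$. By Cauchy–Schwarz and $\int A^2=\int w=m$,
$$
2\|\sqrt w\,\rho\|_\infty\le\int|(\sqrt w\,\rho)'|\le\sqrt m\,\Big(2\|\sqrt wA'\|_2+\tfrac12\|w'\|_2+\tfrac R2\|w''\|_2\Big)\le4\sqrt{mD}.
$$
Therefore
$$
\|wA^4\|_\infty\le4mD,\qquad\int wA^6\le4m^2D.\tag{9}
$$

**Step 3: absorbing the nonlinearity.** Let $v=(A-\varepsilon^2)_+$. Where $A\ge\varepsilon$ we have $v\ge(1-\varepsilon)A$. Hence, everywhere,
$$
A^{p+1}\le(1-\varepsilon)^{-p-1}v^{p+1}+\varepsilon^{p-5}A^6.\tag{10}
$$
The set $\Omega=\{x:\max(A(x),A(-x))>\varepsilon^2\}$ is open and symmetric, and $|\Omega|\le2m\varepsilon^{-4}$ by Chebyshev's inequality. Partition $\Omega$ into the sets $U=I\cup(-I)$, where $I$ is a connected component of $\Omega$.

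Since $v$ vanishes outside $\Omega$, each function $v\mathbf 1_U$ is in $H^1$. It is even if $u$ is even, and $0\le v\mathbf 1_U\le A$. So (3) applies to it.

Moreover, $w$ is even and $|(\log w)'|\le\varepsilon^5$, so $\sup_Uw\le e^{2m\varepsilon}\inf_Uw$. Using $|v'|\le|A'|$, we obtain
$$
c\int_Uwv^{p+1}\le\theta e^{2m\varepsilon}\Big(\int_UwA'^2+g\,w(0)A(0)^2\,\mathbf 1_U(0)\Big).
$$
Sum over $U$ and use (10) and (9):
$$
c\int wA^{p+1}\le\Big[\theta e^{2m\varepsilon}(1-\varepsilon)^{-p-1}+4m^2\varepsilon^{p-5}\Big]D .
$$
The bracket is independent of $t$, and it tends to $\theta<1$ as $\varepsilon\to0$ because $p>5$. Fix $\varepsilon$ so that the bracket is at most $(1+\theta)/2$. Then (8) gives
$$
\frac{d\mathcal M}{dt}\ge\frac{1-\theta}2\,D\ge0,\qquad\text{and so}\qquad\int_{\mathbb R}D\,dt\le\frac{2mB^2}{1-\theta}.\tag{11}
$$

**Step 4: removing the weight.** By Cauchy–Schwarz and $R\ge1$,
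$$
A(x)^2=-\int_x^\infty\partial_y\big(e^{(x-y)/R}A(y)^2\big)dy\le\int_x^\infty e^{(x-y)/R}A\,(A+2|A'|)\,dy\le3B\sqrt{4Rw(x)} .
$$
Thus $A^8\le36B^2R\,wA^4\le144mB^2R\,D$ by (9). By (11),
$$\int_{\mathbb R}\|u(t)\|_\infty^8\,dt\le\frac{288\,m^2B^4}{(1-\theta)\,\varepsilon^5}.$$
Here $m\le B^2$, and $1-\theta$ is comparable to $\Delta$. The bracket in Step 3 is at most $\theta+C(\varepsilon+\varepsilon^{p-5})$. We may therefore take $\varepsilon$ to be a small multiple of $\Delta^{\max\{1,1/(p-5)\}}$, which gives (2). ∎

## 5. Scattering: proof of Theorem 1(i)

For $t\ge T$ let $Y(t)=\int_T^t\|u(s)\|_\infty^{p-1}ds$. Duhamel's formula, Minkowski's inequality and (B) give
$$
\|u\|_{L^4([T,t];L^\infty)}\le C_0\Big(\|u(T)\|_2+\int_T^t\big\||u|^{p-1}u\big\|_2\,ds\Big)\le C_0\sqrt m\,(1+Y(t)).
$$
We have $\|u(t)\|_\infty\le B$. Since $p-1>4$, for every $\eta>0$ there is $C_\eta$ such that $z^{p-1}\le\eta z^4+C_\eta z^8$ on $[0,B]$. Hence
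$$
Y(t)\le\eta\,C_0^4m^2(1+Y(t))^4+C_\eta\int_T^\infty\|u(s)\|_\infty^8ds .
$$
Choose $\eta$ with $16\eta C_0^4m^2\le\frac13$. Then use (2) to choose $T$ so that the last term is at most $\frac13$. The continuous function $Y$ starts at $0$ and cannot take the value $1$. So $\int_T^\infty\|u\|_\infty^{p-1}dt\le1$.

It follows that $\||u|^{p-1}u\|_{H^1}\le pB\|u\|_\infty^{p-1}$ is integrable on $[0,\infty)$. Therefore
$$e^{itH_\gamma}u(t)=u_0+i\int_0^te^{isH_\gamma}(|u|^{p-1}u)(s)\,ds$$
converges in $H^1$ to some $u_+$. Since $e^{-itH_\gamma}$ is uniformly bounded on $H^1$, this proves (i). ∎

## 6. Blow-up or grow-up: proof of Theorem 1(ii)

Suppose that $P(u_0)<0$, $T_+=\infty$ and $\sup_{t\ge0}\|u(t)\|_{H^1}<\infty$.

Let $\chi\in C_c^\infty(\mathbb R)$ be even, nonincreasing on $[0,\infty)$, and equal to $1$ on $[-1,1]$. Put $a(x)=\int_0^xs\chi(s)\,ds$. Then $a$ and its derivatives are bounded, and $a''\le1$. Also $a=x^2/2$ on $[-1,1]$ and $a\ge\frac12$ elsewhere, so
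$$|1-a''|+|a''''|\le Ca .$$

For $R\ge1$ let $y(t)=\int a(x/R)\rho\,dx$. Apply (5), then (6) with $X=Ra'(x/R)$:
$$
R^2\ddot y=2P(u)-\int\big(1-a''(x/R)\big)\big(|u_x|^2-c|u|^{p+1}\big)-\frac1{4R^2}\int a''''(x/R)\rho .
$$
By Lemma 3(a) and the uniform bound on $\|u(t)\|_\infty$,
$$R^2\ddot y\le-4\Delta+L^2y,$$
where $L>0$ is independent of $R$ and $t$. Consequently the bounded function
$$h(t)=R\dot y+Ly=\int\big(a'(x/R)\,j+La(x/R)\,\rho\big)dx$$
satisfies $R\dot h\le Lh-4\Delta$.

By dominated convergence, $h(0)\to0$ as $R\to\infty$. Fix $R$ with $Lh(0)<4\Delta$. Then
$$Lh(t)-4\Delta\le(Lh(0)-4\Delta)\,e^{Lt/R}\to-\infty,$$
which contradicts the boundedness of $h$. This completes the proof of Theorem 1. ∎

## Appendix. The values of the thresholds

The proof above does not use the value of $\mu$. For completeness we recover the values found in [II] and [FJ], by the classical Bogomolny (or Modica–Mortola) trick.

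Let $W(s)=\frac\omega2s^2-\frac1{p+1}s^{p+1}$, let $s_*$ be its positive zero, and put $G(s)=\int_0^s\sqrt W$ for $0\le s\le s_*$. The free soliton
$$Q_\omega(x)=s_*\operatorname{sech}^{2/(p-1)}\big((p-1)\sqrt{\omega/2}\,x\big)$$
satisfies $Q_\omega'^2=4W(Q_\omega)$. Write $E_0$ for the energy with $\gamma=0$. The free action of $Q_\omega$ is then $l_\omega:=E_0(Q_\omega)+\omega M(Q_\omega)=2G(s_*)$.

**Proposition 5.** *We have $n_\omega=l_\omega$. If $2\omega\le\gamma^2$, then $r_\omega=2l_\omega$. If $2\omega>\gamma^2$, then $r_\omega=S(Q_{\omega,\gamma})$, where $Q_{\omega,\gamma}=Q_\omega(|x|-\xi)$ and $\xi\ge0$ is determined by $Q_\omega'(-\xi)=gQ_\omega(\xi)$.*

*Proof.* Let $f\ne0$ satisfy $P(f)=0$, and put $f_\lambda=\lambda^{1/2}f(\lambda\,\cdot)$. We have $\lambda\partial_\lambda S(f_\lambda)=P(f_\lambda)$, and $\lambda^{-2}P(f_\lambda)$ is decreasing. So $S(f)\ge S(f_\lambda)$ for all $\lambda>0$. Choose $\lambda$ so that $A=|f_\lambda|$ has maximum $s_*$, and put $b=A(0)$. Then
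$$
S(f)\ge\int\big(\tfrac14A'^2+W(A)\big)+\tfrac g2b^2\ge\int|G(A)'|+\tfrac g2b^2\ge 2G(s_*)=l_\omega .
$$
If $f$ is even, $A$ reaches $s_*$ on both closed half-lines, and we get
$$S(f)\ge\Phi(b):=2l_\omega-2G(b)+\tfrac g2b^2 .$$
Here $\Phi'(b)=b\big(g-(2\omega-\frac4{p+1}b^{p-1})^{1/2}\big)$.

If $2\omega\le g^2$, the minimum of $\Phi$ is $\Phi(0)=2l_\omega$. Otherwise the minimum is attained at the positive root of $gb=2\sqrt{W(b)}$, which is $b=Q_\omega(\xi)$, and it equals $S(Q_{\omega,\gamma})$. The function $Q_{\omega,\gamma}$ solves the stationary equation away from $0$ and satisfies the jump condition at $0$. It is therefore a critical point of $S$, so $P(Q_{\omega,\gamma})=0$. This settles the even case when $2\omega>g^2$.

For the remaining upper bounds, take $Q_\omega(x-z)$ and $Q_\omega(|x|-z)$ with $z\to\infty$. After multiplication by constants tending to $1$, they satisfy $P=0$. Their actions tend to $l_\omega$ and $2l_\omega$ respectively. ∎

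The frequency-free statement [II, Corollary 1.4] follows as well. Let $\sigma=\frac{p+3}{p-5}$, and suppose that $u_0\ne0$ and $E(u_0)M(u_0)^\sigma<E_0(Q_1)M(Q_1)^\sigma$. By scaling, $E_0(Q_\omega)M(Q_\omega)^\sigma$ is independent of $\omega$, and we can choose $\omega$ with $M(Q_\omega)=M(u_0)$. Then $E(u_0)<E_0(Q_\omega)$, so $S(u_0)<l_\omega=n_\omega$ and Theorem 1 applies.
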